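\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CV}{\mathcal V}
\newcommand{\git}{/\!\!/}

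\begin{document}

\title{The isomorphism problem for Hamiltonian reductions and terminal quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Poisson singularity of a Hamiltonian reduction $\mu^{-1}(0)\git G$ determines the connected reductive group $G$ and the symplectic representation $V$, provided that the nontrivial isotropy strata are small and the index of $V$ is more than twice that of the adjoint representation. Every graded isomorphism is then linear, and for this statement the bound on the index is sharp. For a quiver variety that parametrizes some simple module, both hypotheses hold as soon as the singularities are terminal. This solves the isomorphism problem for these varieties and gives their graded Poisson automorphism groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $(V,\omega)$ be a complex symplectic vector space and $G\subseteq\Sp(V)$ a connected reductive subgroup, with Lie algebra $\g$. The \emph{moment map} $\mu\colon V\to\g^*$ is given by $\langle\mu(v),\xi\rangle=\frac12\omega(\xi v,v)$. We write
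\[
 Y=\mu^{-1}(0),\qquad X=Y\git G,\qquad \pi\colon Y\to X,
\]
and call $X$ the \emph{Hamiltonian reduction} of the pair $(G,V)$. Its coordinate ring is graded by polynomial degree and has a Poisson bracket of degree $-2$. The point $\pi(0)$ is the \emph{vertex}. The \emph{isomorphism problem} asks when two pairs have isomorphic reductions, and whether all isomorphisms between reductions come from the representations.

For ordinary quotients $V\git G$ the question goes back to Prill~\cite{Prill}, who showed that a finite linear group without pseudo-reflections is determined by its quotient singularity. Kuttler--Reichstein~\cite{KR} pointed out why the argument does not extend to reductive groups: principal bundles, unlike finite coverings, need not extend across subsets of codimension two. Kuttler~\cite{Kuttler} overcame this for multiples of the adjoint representation, and Schwarz~\cite{Schwarz} treated tori and, under a codimension hypothesis, representations that contain the adjoint representation.

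For Hamiltonian reductions, the results known to us concern abelian identity components. Nagaoka~\cite{Nagaoka} classified affine hypertoric varieties with unimodular data by their matroids. Herbig--Schwarz--Seaton~\cite{HSS2} proved that $X$ determines $G$ and $V$ when the identity component of $G$ is a torus and $Y$ is a complete intersection that is smooth in codimension three. In this article we treat arbitrary connected reductive groups.

\subsection{Mild pairs and the index}

Let $y\in Y$ be a point with closed orbit. Its stabilizer $H$ is reductive and acts on the \emph{symplectic slice} $N=(\g y)^\perp/\g y$. Put
\[
 c(y)=\tfrac12\dim(N/N^H)-\dim H .
\]
When $X$ has the expected dimension, $2c(y)$ is the codimension of the isotropy stratum through $\pi(y)$.

\begin{definition}[Mild pair]
The pair $(G,V)$ is \emph{mild} if $c(y)\geq2$ whenever $H$ is nontrivial, and $c(y)\geq4$ whenever $H$ is not abelian.
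\end{definition}

\begin{definition}[Index]
Let $\g_j$ be a simple ideal of $\g$. The \emph{index} $\iota_j$ of $V$ is defined by $\tr_V(\xi^2)=\iota_j\tr_{\g}(\xi^2)$ for $\xi\in\g_j$. The pair has \emph{index greater than two} if $\iota_j>2$ for all $j$.
\end{definition}

Both conditions hold for $(G,V^{\oplus r})$ once $r$ is large. We can now state the main result. Objects attached to a second pair $(G',V')$ carry a prime.

\begin{theorem}\label{thm:main}
Let $(G,V)$ and $(G',V')$ be mild pairs of index greater than two. The following are equivalent:
\begin{enumerate}[label=\emph{(\Alph*)},ref=(\Alph*)]
\item\label{it:A} the completed local rings of $X$ and $X'$ at the vertices are isomorphic Poisson algebras,
\item\label{it:B} $\CO(X)$ and $\CO(X')$ are isomorphic graded algebras,
\item\label{it:C} there is a linear symplectic isomorphism $\Phi\colon V\to V'$ with $\Phi G\Phi^{-1}=G'$.
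\end{enumerate}
Every graded Poisson isomorphism $X\to X'$ is induced by a map $\Phi$ as in~\ref{it:C}, unique up to $G$. In particular, the group of graded Poisson automorphisms of $X$ is $N_{\Sp(V)}(G)/G$.
\end{theorem}

As in the work on ordinary quotients cited above, the task is to show that the $G'$-bundle obtained by pulling back $Y'\to X'$ to an open subset of $Y$ is trivial. A Harder--Narasimhan argument shows that the associated sheaves on $\PP(Y)$ are semistable (Section~\ref{sec:slopes}). We then compute the second Chern character of the tangent bundle of $X$ from both presentations. By Bogomolov's inequality, the outcome is $\dim G\geq\dim G'$, with equality only if a second Chern class vanishes (Section~\ref{sec:c2}). Exchanging the two pairs forces equality. The calculation is akin to anomaly matching on Higgs branches in the physics literature~\cite{STZ}.

\subsection{Example}

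Let $G=\SL_2$ act on $V=\C^2\otimes\C^m$, where $\C^m$ has a nondegenerate quadratic form and $m\geq6$. Then $X$ is the closure of the minimal nilpotent orbit of $\mathfrak{so}_m$. The origin is the only closed orbit with nontrivial stabilizer, and $c(0)=m-3$. The index is $m/4$. Thus Theorem~\ref{thm:main} applies for $m\geq9$, where it gives the automorphism group $\mathrm O_m/\{\pm1\}$.

For $m=8$ the pair is mild and the index is exactly two. Triality is then a graded Poisson automorphism of $X$ that does not come from $\mathrm O_8$. So the strict inequality on the index is needed for the last assertions of the theorem. For $m=6$, neither hypothesis holds, and $X$ is also the reduction of $T^*\C^4$ by $\C^*$.

\subsection{Applications to quiver varieties}

Let $Q$ be a quiver, possibly with loops, and $d=(d_i)$ a dimension vector with all $d_i>0$. The affine quiver variety $\mathfrak M(Q,d)$ is the reduction of
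\[
 G=\Bigl(\prod_i\GL(d_i)\Bigr)\big/\C^*,\qquad V=T^*\bigoplus_{a\colon i\to j}\Hom(\C^{d_i},\C^{d_j}).
\]
It parametrizes semisimple modules over the preprojective algebra. Nakajima's framed varieties~\cite{Nakajima} are obtained by adding one vertex of dimension one. Write
\[
 (e,f)=2\sum_ie_if_i-\sum_{a\colon i\to j}(e_if_j+e_jf_i),\qquad p(e)=1-\tfrac12(e,e).
\]
Crawley-Boevey~\cite{CB1} showed that there is a simple module of dimension $d$ if and only if $(e,d-e)\leq-2$ for all $0<e<d$. He also showed that every affine quiver variety is a product of symmetric powers of varieties of this kind~\cite{CB2}. Such a variety has terminal singularities precisely when
\begin{equation}\label{eq:terminal}
 (e,d-e)\leq-3\quad\text{for all }0<e<d
\end{equation}
(Lemma~\ref{lem:terminal}). This one condition implies both hypotheses of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:quiver}
If $(Q,d)$ and $(Q',d')$ satisfy~\eqref{eq:terminal}, then the conclusions of Theorem~\ref{thm:main} hold for $\mathfrak M(Q,d)$ and $\mathfrak M(Q',d')$. If moreover $d_i=1$ for at most one vertex, then conditions \ref{it:A}--\ref{it:C} hold if and only if there is an isomorphism of the underlying graphs that takes $d$ to $d'$.
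\end{theorem}

The proviso cannot simply be dropped: when all $d_i=1$, the pair $(G,V)$ depends only on the matroid of the graph. We do not settle the isomorphism problem for quiver varieties with singularities in codimension two.

\subsection{Notation and conventions}

All varieties are complex. We put $n=\dim V-2\dim G$. A sheaf or a map is \emph{graded} if it is equivariant for the action of $\C^*$ induced by scalar multiplication. Graded sheaves on $Y\setminus\{0\}$ are identified with sheaves on $\PP(Y)\subseteq\PP(V)$, and semistability means slope semistability for $\CO(1)$. For a one-parameter subgroup acting on a vector space $N$, the sums of the weight spaces of positive and of nonnegative weight are $N_{>0}$ and $N_{\geq0}$. For dimension vectors, $0<e<d$ means that $0\leq e_i\leq d_i$ for all $i$ and $e\neq0,d$.

\section{Slices and dimension estimates}

In this section we translate mildness into statements about $Y$. We start from the symplectic slice theorem (see \cite{Losev,HSS1}), and recall the short proof of the form that we use.

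\begin{lemma}\label{lem:slice}
Let $y\in Y$ have closed orbit, stabilizer $H$ and symplectic slice $N$, and let $Y_N\subseteq N$ be the zero fiber of the moment map $\mu_N$ of $H$. There are an affine $H$-scheme $\Sigma$ with a fixed point and equivariant maps $G\times_H\Sigma\to Y$ and $\Sigma\to Y_N$ that send this point to $y$ and $0$. Each map is the base change of an \'etale map of the quotients.
\end{lemma}

\begin{proof}
The subspace $\g y$ is isotropic. Choose $H$-stable decompositions $\g=\h\oplus\m$ and $V=\g y\oplus N\oplus L$, with $L$ isotropic and $N$ orthogonal to $\g y\oplus L$. By Luna's theorem~\cite{Luna}, a neighborhood of $y$ in $y+N+L$ is an \'etale slice for $V$. On it, the $\h^*$-component of $\mu$ is the pullback of $\mu_N$. The differential at $y$ of the $\m^*$-component vanishes on $N$ and is bijective on $L$. Hence the zero set of the $\m^*$-component is \'etale over $N$ near $y$. Shrink it as in Luna's fundamental lemma, and take for $\Sigma$ the preimage of $Y_N$.
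\end{proof}

\begin{lemma}\label{lem:fibers}
The isotropy stratum of $X$ through $\pi(y)$ has dimension $n-2c(y)$, and the fiber of $\pi$ through $y$ has dimension at most $\dim G+c(y)$.
\end{lemma}

\begin{proof}
Write $N=N^H\oplus N_1$. Then $\dim N=n+2\dim H$ and $\dim N_1=2c(y)+2\dim H$. By Lemma~\ref{lem:slice}, the stratum is modeled on $N^H$, which gives the first claim.

The fiber is $G\times_HZ$, where $Z$ is the intersection of $Y_N$ with the nullcone of $N_1$. It suffices to show that $Z$ is isotropic in $N_1$. By the Hilbert--Mumford criterion, $Z$ is a finite union of sets $H\cdot Z_0$, where $Z_0$ is a smooth subvariety of $Y_N\cap N_{>0}$ for some one-parameter subgroup of $H$. The form $\omega$ vanishes on $N_{>0}$. Since $\mu_N$ vanishes on $H\cdot Z_0$, the tangent spaces to the orbits are orthogonal to those of $H\cdot Z_0$. Thus $\omega$ pulls back to zero on $H\times Z_0$, as required.
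\end{proof}

Let $X_{\mathrm{free}}\subseteq X_{\mathrm{ab}}\subseteq X$ be the loci where the closed orbit has trivial, respectively abelian, stabilizer. They are open by Lemma~\ref{lem:slice}, and $\pi$ is a principal $G$-bundle over the smooth variety $X_{\mathrm{free}}$.

\begin{proposition}\label{prp:Y}
Let $(G,V)$ be mild.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $X$ has dimension $n$. The complements of $X_{\mathrm{free}}$ and $X_{\mathrm{ab}}$ have codimension at least $4$ and $8$, respectively.
\item If a closed subset of $X$ has codimension at least $2k$, then its preimage has codimension at least $k$ in $Y$.
\item $Y$ is a complete intersection of $\dim G$ quadrics and is smooth in codimension three. The ring $\CO(Y)$ is factorial, and every scheme \'etale over $Y$ is locally factorial.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z\subseteq X$ be closed of dimension at most $n-2k$. By Lemma~\ref{lem:fibers}, the part of $\pi^{-1}(Z)$ over a stratum with invariant $c$ has dimension at most
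\[
 \min(n-2k,\,n-2c)+\dim G+c\;\leq\; n+\dim G-k .
\]
Since $c\geq0$ everywhere, we may take $Z=X$ and $k=0$. Thus $Y$ is a complete intersection of dimension $\dim V-\dim G$, each of its components meets $\pi^{-1}(X_{\mathrm{free}})$, and (i) and (ii) follow.

The preimage of $X\setminus X_{\mathrm{ab}}$ has codimension at least four. To bound the singular locus, it therefore suffices to consider $Y_N$ with $H$ abelian. A point of $Y_N$ is singular exactly when it is fixed by a nontrivial one-parameter subgroup $\rho$ of $H$, and only finitely many fixed subspaces occur. Put $k=\dim N_{>0}$. As $H$ commutes with $\rho$, we have
\[
 Y_N\cap N_{\geq0}=Y_N^\rho\times N_{>0}.
\]
This cone contains no free closed orbit, so its codimension in $Y_N$ is at least $2$. It is cut out in $N_{\geq0}$ by $\dim H-1$ equations, so its codimension is at most $k-1$. Hence $k\geq3$, and $Y_N^\rho$ has codimension at least $k+2\geq5$.

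Finally, a local complete intersection that is regular in codimension three is locally factorial \cite[XI, Corollaire 3.14]{SGA2}. The positively graded ring $\CO(Y)$ is factorial because its localization at the origin is.
\end{proof}

\section{Extension of principal bundles}

From here through Theorem~\ref{thm:linear}, we fix two mild pairs and a graded isomorphism $\varphi\colon X\to X'$, not necessarily Poisson. We use it to identify $X$ with $X'$, so that $n=n'$. We assume that $G$ and $G'$ are not both trivial, since otherwise $\varphi$ is linear. Then $n\geq4$. Put
\[
 X_1=X_{\mathrm{free}}\cap X'_{\mathrm{free}},\qquad X_2=X_{\mathrm{ab}}\cap X'_{\mathrm{ab}},
\]
and let $Y_i\subseteq Y$ and $Y_i'\subseteq Y'$ be the preimages of $X_i$. By Proposition~\ref{prp:Y}, their complements have codimension at least $2$ for $i=1$, and at least $4$ for $i=2$.

\begin{definition}[Tautological sheaf]
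A $G'$-module $M$ defines a graded vector bundle $M_X=Y_1'\times^{G'}M$ on $X_1$. The \emph{tautological sheaf} $\CM$ is the reflexive extension to $Y$ of its pullback to $Y_1$. We write $\CV'$, $\CG'$ and $\CG_j'$ for the tautological sheaves of $V'$, of $\g'$ and of the simple ideals $\g_j'$.
\end{definition}

Tautological sheaves are graded and $G$-equivariant.

\begin{proposition}\label{prp:bundle}
The variety $P_1=Y_1\times_{X_1}Y_1'$ is an open subset of a $G\times G'\times\C^*$-variety $P$ over $X_2$ that is a principal $G'$-bundle over $Y_2$ and a principal $G$-bundle over $Y_2'$. On $Y_2$, the sheaf $\CM$ is the vector bundle associated with $P$ and $M$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:slice} to $Y'$. It shows that, \'etale locally on $X_2$, the structure group of $Y_1'\to X_1$ reduces to a diagonalizable subgroup of $G'$. There $M_X$ is a direct sum of line bundles. The corresponding \'etale base change of $Y$ is locally factorial, so the pullbacks of these line bundles extend to line bundles. Hence $\CM$ is locally free on $Y_2$.

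It follows that $M\mapsto\CM|_{Y_2}$ is an exact tensor functor to vector bundles. It therefore comes from a principal $G'$-bundle $P\to Y_2$ that extends $P_1\to Y_1$. The variety $P$ is normal and affine over $X_2$, and $P\setminus P_1$ has codimension at least two. So $P$ is the relative spectrum over $X_2$ of the direct image of $\CO_{P_1}$. This description is compatible with the group actions and symmetric in the two pairs. Thus $P$ is also a principal $G$-bundle over $Y_2'$.
\end{proof}

\section{Slopes of tautological sheaves}\label{sec:slopes}

We first compare degrees on $\PP(Y)$ and $\PP(Y')$. The Koszul resolution gives the graded character of $\CO(Y)$ as
\begin{equation}\label{eq:koszul}
 \Bigl(\sum_i(-1)^i[\wedge^i\g]\,t^{2i}\Bigr)\Bigl(\sum_j[\Sym^jV^*]\,t^j\Bigr).
\end{equation}
Since $\g$ and $V$ are self-dual, so is every graded piece of $\CO(Y)$.

\begin{lemma}\label{lem:degree}
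Let $L$ be a graded line bundle on a $\C^*$-stable open subset of $X_1$ whose complement has codimension at least two. Its pullbacks to $\PP(Y)$ and $\PP(Y')$ extend to $\CO(k)$ and $\CO(k')$, with $k=k'$.
\end{lemma}

\begin{proof}
The ring $\CO(Y)$ is factorial and its units are constant. Hence the pullback of $L$ is the trivial bundle twisted by a character $(\chi,k)$ of $G\times\C^*$. The sections of $L$ are the semi-invariants of weight $\chi$ in $\CO(Y)$, with degrees shifted by $k$. Nonzero sections exist because $X$ is affine.

Let $a(\chi)$ be the least degree of a nonzero semi-invariant of weight $\chi$. By self-duality, $a(\chi^{-1})=a(\chi)$. The least degrees of nonzero sections of $L$ and of $L^{-1}$ are therefore $a(\chi)-k$ and $a(\chi)+k$. Their difference $2k$ depends only on $L$. The same calculation on $Y'$ shows that it equals $2k'$.
\end{proof}

\begin{proposition}\label{prp:semistable}
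Every tautological sheaf $\CM$ on $\PP(Y)$ has trivial determinant and is semistable.
\end{proposition}

\begin{proof}
The pullback of $M_X$ to $Y_1'$ is the graded bundle $M\otimes\CO$. The first claim follows from Lemma~\ref{lem:degree} for $L=\det M_X$.

Let $\CF\subseteq\CM$ be the first step of the Harder--Narasimhan filtration, of rank $r$ and determinant $\CO(k)$. By uniqueness it is $G$-invariant, so it descends to a graded subsheaf $\CF_X\subseteq M_X$. Pull the inclusion $\det\CF_X\to\wedge^rM_X$ back to $Y'$. By Lemma~\ref{lem:degree} we obtain a nonzero map $\CO(k)\to\wedge^rM\otimes\CO$ on $\PP(Y')$. Hence $k\leq0$.
\end{proof}

\section{Calculation of $c_2$}\label{sec:c2}

Let $U$ be the smooth locus of $Y_2$. Its complement in $Y$ has codimension at least four. Let $S\subset\PP(Y)$ be a surface cut out by general hypersurfaces of large degree, and let $D=\deg S$. Then $S$ is a smooth complete intersection in $\PP(V)$ and is contained in $\PP(U)$. By the restriction theorem~\cite{Flenner} and Proposition~\ref{prp:semistable}, we may assume that $\CV'$ and all $\CG_j'$ restrict to semistable bundles on $S$. Chern classes in this section are evaluated on $S$.

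\begin{proposition}\label{prp:c2}
We have $c_2(\CV')=\sum_j\iota_j'\,c_2(\CG_j')$ and
\begin{equation}\label{eq:c2}
 (\dim G-\dim G')\,D=\sum_j(\iota_j'-2)\,c_2(\CG_j').
\end{equation}
\end{proposition}

\begin{proof}
The class $\ch_2(\CM)$ is the characteristic class of $P$ attached to the invariant quadratic form $\frac12\tr_M(\xi^2)$ on $\g'$. The form $\tr_{V'}(\xi^2)$ equals $\sum_j\iota_j'\tr_{\g_j'}(\xi^2)$ plus a linear combination of products of characters. The latter contribute nothing, since all tautological sheaves have $c_1=0$. As $\ch_2=-c_2$ for these sheaves, the first formula follows.

On $U$, the infinitesimal action and the differential of $\mu$ form a complex of graded bundles
\begin{equation}\label{eq:monad}
 \g\otimes\CO\longrightarrow V\otimes\CO(1)\longrightarrow\g^*\otimes\CO(2).
\end{equation}
The second map is surjective because $U$ is smooth, and the first map is its transpose. So the cohomology of~\eqref{eq:monad} is the vector bundle $T=T_U/\g$. Define $U'$ and $T'$ in the same way.

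By Proposition~\ref{prp:bundle}, the preimages of $U$ and of $U'$ in $P$ both equal the smooth locus of $P$. There $T$ and $T'$ both pull back to $T_P/(\g\oplus\g')$. Descending along $P\to Y_2$, we find that $T$ is also the cohomology of a complex
\[
 \CG'\longrightarrow\CV'(1)\longrightarrow\CG'^*(2)
\]
that is exact at both ends. The two descriptions of $T$ give
\[
 \bigl(\tfrac12\dim V-2\dim G\bigr)D=\ch_2(T)=\bigl(\tfrac12\dim V'-2\dim G'\bigr)D-c_2(\CV')+2c_2(\CG').
\]
Now substitute $\dim V=n+2\dim G$ and $\dim V'=n+2\dim G'$, and use $c_2(\CG')=\sum_jc_2(\CG_j')$. This is~\eqref{eq:c2}.
\end{proof}

\begin{proposition}\label{prp:trivial}
If both pairs have index greater than two, then $\dim G=\dim G'$ and $\CV'$ is a trivial vector bundle on $\PP(Y)$.
\end{proposition}

\begin{proof}
Bogomolov's inequality \cite[Theorem 3.4.1]{HL} gives $c_2\geq0$ for a semistable bundle with $c_1=0$ on $S$. Thus~\eqref{eq:c2} implies $\dim G\geq\dim G'$. Exchanging the pairs, we get equality. Then every $c_2(\CG_j')$ vanishes, and hence so does $c_2(\CV')$.

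A semistable bundle with $c_1=c_2=0$ on a smooth projective surface is an iterated extension of unitary flat bundles \cite[Theorems 1 and 2]{Simpson}. The complete intersection $S$ is simply connected and has $H^1(S,\CO)=0$. So $\CV'|_S$ is trivial.

We return to $\PP(Y)$ by the usual argument of Horrocks. Let $S=S_2\subset S_3\subset\dots\subset\PP(Y)$ be the successive hypersurface sections. As they are general, each $S_k$ is a normal complete intersection on which $\CF=\CV'|_{S_k}$ is reflexive. Suppose that $\CF|_{S_{k-1}}$ is trivial, where $S_{k-1}$ is cut out by a form of degree $a$.

All twists of $\CF|_{S_{k-1}}$ have $H^1=0$, so $H^1(\CF(m-a))\to H^1(\CF(m))$ is onto for all $m$. Since $\CF$ is reflexive, these groups vanish for $m\ll0$, and hence for all $m$. A basis of sections on $S_{k-1}$ therefore lifts to a map $\CO^{\dim V'}\to\CF$. This map is an isomorphism along an ample divisor, hence outside a finite set, hence everywhere by reflexivity. The claim follows by induction on $k$.
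\end{proof}

\section{Proof of the main theorem}

We first treat graded isomorphisms. We will use repeatedly that a morphism to an affine variety from an open subset of $\PP(Y)$ is constant if the complement has codimension at least two. Note also that $Y$ spans $V$, since its ideal is generated by quadrics.

\begin{theorem}\label{thm:linear}
Let $(G,V)$ and $(G',V')$ be mild pairs of index greater than two. Every graded isomorphism $\varphi\colon X\to X'$ is induced by a linear isomorphism $\Phi\colon V\to V'$ with $\Phi(Y)=Y'$ and $\Phi G\Phi^{-1}=G'$. The map $\Phi$ is unique up to $G$, and it is symplectic if $\varphi$ is Poisson.
\end{theorem}

\begin{proof}
The $G'$-bundle defined by $P$ on $\PP(U)$ is a reduction of the frame bundle of $\CV'$. By Proposition~\ref{prp:trivial}, it corresponds to a morphism from $\PP(U)$ to the affine variety $\GL(V')/G'$. This morphism is constant, so there is a graded section $s\colon U\to P$. Its composition with $P\to Y'\subseteq V'$ is homogeneous of degree one. As $Y$ is normal, it is the restriction of a linear map $\Phi\colon V\to V'$. By construction, $\Phi(Y)\subseteq Y'$ and $\pi'\Phi=\varphi\pi$.

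For $g\in G$, write $s(gy)=(g,\tau(g,y))\cdot s(y)$ with $\tau(g,y)\in G'$. The map $\tau(g,\cdot)$ factors through $\PP(U)$, so it is a constant $\tau(g)$. Thus $\Phi g=\tau(g)\Phi$.

Now let $\Theta$ be a linear endomorphism of $V$ that preserves $Y$ and induces the identity on $X$. On $Y_1$ we have $\Theta y=\gamma(y)y$ for a morphism $\gamma\colon\PP(Y_1)\to G$, which again is constant. So $\Theta\in G$. Apply this remark to the two compositions of $\Phi$ with the map constructed from $\varphi^{-1}$. It shows that $\Phi$ is bijective and $\Phi(Y)=Y'$, and it also gives uniqueness. The inclusion $\Phi G\Phi^{-1}\subseteq G'$ is an equality because the groups are connected and have the same dimension.

Suppose that $\varphi$ is Poisson, and put $\beta=\Phi^*\omega'-\omega$. Both $\omega$ and $\Phi^*\omega'$ restrict on $Y_1$ to the pullback of the symplectic form of $X_1$. So $\beta$ vanishes on $T_yY$ for $y\in Y_1$. Since $y\in T_yY$, the covector $\beta(y,\cdot)$ is conormal to $Y$. It therefore equals $\omega(\xi(y)y,\cdot)$ for a unique $\xi(y)\in\g$. The morphism $\xi$ has degree zero, so it is constant. Thus $\beta(v,w)=\omega(\xi v,w)$ on all of $V$. The left-hand side is skew and the right-hand side is symmetric, so $\beta=0$.
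\end{proof}

To pass from the singularity to the cone, we show that the grading is canonical. The comparison of $\C^*$-actions on a symplectic singularity is also the theme of~\cite{Namikawa2}.

\begin{proposition}\label{prp:grading}
Let $(G,V)$ and $(G',V')$ be mild pairs of index greater than two. If~\ref{it:A} holds, then there is a graded Poisson isomorphism $X\to X'$.
\end{proposition}

\begin{proof}
Identify the two completed local rings with one Poisson algebra $R$, with maximal ideal $\m$. Let $A$ be the group of automorphisms of $R$ that multiply the bracket by a constant. The gradings define homomorphisms $\lambda,\lambda'\colon\C^*\to A$.

We may arrange that $\lambda$ and $\lambda'$ commute. Indeed, $A$ is the inverse limit of its images $A_k\subseteq\GL(R/\m^k)$, $k\geq2$. These are linear algebraic groups, and the maps $A_{k+1}\to A_k$ are surjective with unipotent kernel. In $A_2$ we use the conjugacy of maximal tori. If the images of $\lambda$ and $\lambda'$ generate a torus in $A_k$, then its preimage in $A_{k+1}$ is connected and solvable, and the maximal tori of this preimage are conjugate under the kernel. The successive conjugations of $\lambda'$ converge in $A$. Multiplying the limit by a suitable $\lambda'(t)$, we may assume that it preserves the bracket.

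The weight spaces of $\lambda$ in $R$ are finite-dimensional with sum $\CO(X)$, and likewise for $\lambda'$. Since the actions commute, $\CO(X)=\CO(X')$ inside $R$. The one-parameter group $\eta=\lambda'\lambda^{-1}$ preserves the bracket and both gradings. Let $\Gamma$ be the set of pairs $(k,w)$ that occur as weights of $(\lambda,\eta)$ in $\CO(X)$.

By Theorem~\ref{thm:linear}, $\eta$ takes values in $N_{\Sp(V)}(G)/G$. As $G$ is reductive, a positive multiple of $\eta$ lifts to a one-parameter subgroup of $\Sp(V)$ that centralizes $G$. Formula~\eqref{eq:koszul} is then valid and self-dual for $G\times\C^*$. Hence $\Gamma$ is stable under $(k,w)\mapsto(k,-w)$.

The same argument applies to $X'$, where the degree is $k+w$. It shows that $\Gamma$ is stable under $(k,w)\mapsto(k+2w,-w)$. Thus, with $(k,w)$, the set $\Gamma$ contains $(k+2mw,w)$ for every integer $m$. Degrees are nonnegative, so $w=0$. This means that $\lambda=\lambda'$.
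\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly \ref{it:C} implies \ref{it:A}, and \ref{it:A} implies \ref{it:B} by Proposition~\ref{prp:grading}.

Assume~\ref{it:B} and take $\Phi$ from Theorem~\ref{thm:linear}. Then $\Phi^*\omega'=\omega(B\,\cdot,\cdot)$, where $B$ is invertible, self-adjoint for $\omega$, and commutes with $G$. Choose a square root $B^{1/2}$ that is a polynomial in $B$. The map $\Phi B^{-1/2}$ satisfies~\ref{it:C}. The remaining assertions are contained in Theorem~\ref{thm:linear}.
\end{proof}

\section{Applications to quiver varieties}

Let $(G,V)$ be the pair attached to $(Q,d)$, so that $n=2p(d)$. A closed orbit $Gy\subseteq Y$ is a semisimple module $\bigoplus_tS_t^{\oplus m_t}$ over the preprojective algebra, with pairwise nonisomorphic simple modules $S_t$ of dimension vectors $\sigma_t$. Its stabilizer is $\bigl(\prod_t\GL(m_t)\bigr)/\C^*$. Put $g_t=p(\sigma_t)\geq0$. We use two results of Crawley-Boevey. The stratum through $\pi(y)$ has dimension $2\sum_tg_t$ \cite[Theorem 1.3]{CB1}, and $(\sigma_s,\sigma_t)=-\dim\Ext^1(S_s,S_t)\leq0$ for $s\neq t$ \cite{CB0}.

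\begin{proposition}\label{prp:quivermild}
If $(Q,d)$ satisfies~\eqref{eq:terminal}, then $(G,V)$ is mild and has index greater than two.
\end{proposition}

\begin{proof}
Condition~\eqref{eq:terminal} implies that $Q$ is connected and that $G$ acts faithfully. Let $i$ be a vertex with $d_i\geq2$, with $\ell_i$ loops and $a_{ij}$ edges to each $j\neq i$. Let $\epsilon_i$ be its coordinate vector. The Killing form of $\mathfrak{sl}(d_i)$ is $2d_i$ times the trace form, so
\[
 \iota_i=2\ell_i+\frac1{d_i}\sum_{j\neq i}a_{ij}d_j=2-\frac{(\epsilon_i,d)}{d_i}.
\]
By~\eqref{eq:terminal}, $(\epsilon_i,d)\leq-3+(\epsilon_i,\epsilon_i)\leq-1$. Hence $\iota_i>2$.

Now take a closed orbit with nontrivial stabilizer, so that $\sum_tm_t\geq2$. Condition~\eqref{eq:terminal} for $e=\sigma_t$ reads $-(\sigma_t,d)\geq1+2g_t$. By Lemma~\ref{lem:fibers},
\begin{equation}\label{eq:count}
 2c(y)=2p(d)-2\sum_tg_t=2+\sum_tb_t,\qquad b_t:=-m_t(\sigma_t,d)-2g_t\geq m_t+2(m_t-1)g_t .
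\end{equation}
In particular, $c(y)\geq2$.

Suppose that the stabilizer is not abelian, say $m_1\geq2$, and that $c(y)\leq3$. Then $\sum_tb_t\leq4$. If there is only one $t$, then $-(\sigma_1,d)=m_1(2g_1-2)$ is positive. So $g_1\geq2$ and $b_1\geq6$, a contradiction.

Otherwise~\eqref{eq:count} gives $g_1=0$ and $\sum_{t\neq1}m_t\leq2$. Put $f=\sum_{t\neq1}m_t\sigma_t$. Then $-(\sigma_1,f)\geq2m_1+1\geq5$, and
\[
 \sum_{t\neq1}b_t=-m_1(\sigma_1,f)-(f,f)-2\sum_{t\neq1}g_t\;\geq\;-2(\sigma_1,f)-2\sum_{t\neq1}m_t^2 .
\]
If $m_t=1$ for all $t\neq1$, the right-hand side is at least $10-4$. If not, then $f=2\sigma_2$, so $(\sigma_1,f)$ is even and the right-hand side is at least $12-8$. Together with $b_1\geq2$, both cases contradict $\sum_tb_t\leq4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quiver}]
The first assertion follows from Proposition~\ref{prp:quivermild}. The pair $(G,V)$ does not depend on the orientation of $Q$, so it remains to recover the graph and the dimension vector from the pair.

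The simple ideals $\mathfrak{sl}(d_i)$ of $\g$ give the vertices with $d_i\geq2$ and their dimensions. The total number of vertices is one more than the dimension of the center. So $d'$ has as many entries equal to one as $d$, that is, at most one.

Decompose $V$ into irreducible $[\g,\g]$-modules. There are $2a_{ij}$ summands on which both $\mathfrak{sl}(d_i)$ and $\mathfrak{sl}(d_j)$ act nontrivially. Among the summands on which only $\mathfrak{sl}(d_i)$ acts nontrivially, $2\ell_i$ have dimension $d_i^2-1$. The others have dimension $d_i$, and there are two for each edge from $i$ to the vertex of dimension one. Finally, the number of trivial summands is twice the total number of loops. These numbers determine the graph.
\end{proof}

We end the section with the geometric meaning of~\eqref{eq:terminal}, which was not used above.

\begin{lemma}\label{lem:terminal}
Suppose that there is a simple module of dimension $d$. Then $\mathfrak M(Q,d)$ has terminal singularities if and only if~\eqref{eq:terminal} holds.
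\end{lemma}

\begin{proof}
The variety has symplectic singularities, and its smooth points are the simple modules~\cite{BS}. By~\cite{Namikawa1}, it is terminal if and only if its singular locus has codimension at least four. Under~\eqref{eq:terminal}, this holds by Propositions~\ref{prp:quivermild} and~\ref{prp:Y}.

If~\eqref{eq:terminal} fails, then $(e,d-e)=-2$ for some $e$, so $p(e)+p(d-e)=p(d)-1$. By \cite[Theorems 1.2 and 4.4]{CB1}, every nonzero dimension vector $f$ is a sum of dimension vectors of simple modules whose values of $p$ add up to at least $p(f)$. Apply this to $e$ and $d-e$, and choose the simple modules with $p>0$ to be pairwise nonisomorphic. Their direct sum lies in a singular stratum of codimension at most two.
\end{proof}

\section{Framed Jordan quiver}

Let $Q$ have one vertex of dimension $k$ with a loop, joined by $r$ arrows to a vertex of dimension one. Then $\mathfrak M(Q,d)$ is the Uhlenbeck space of framed $\mathrm{SU}(r)$-instantons of charge $k$. In every splitting $d=e+(d-e)$, one part has the form $(j,0)$ with $1\leq j\leq k$, and $(e,d-e)=-jr$. So~\eqref{eq:terminal} holds exactly for $r\geq3$.

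Here $G=\GL_k$, and for $k\geq2$ the isotypic decomposition of $V$ is
\[
 V=\C^2\oplus(\mathfrak{sl}_k\otimes\C^2)\oplus\Hom(\C^r,\C^k)\oplus\Hom(\C^k,\C^r).
\]
The centralizer of $G$ in $\Sp(V)$ is $\SL_2\times\SL_2\times\GL_r$, and it meets $G$ in the center of $\GL_r$. The only nontrivial outer automorphism of $G$ preserves the isomorphism class of $V$, so it is realized in $\Sp(V)$. By Theorem~\ref{thm:main}, for $r\geq3$ and $k\geq2$, the group of graded Poisson automorphisms of the Uhlenbeck space has exactly two components, and its identity component is $\SL_2\times\SL_2\times\PGL_r$.

\end{document}
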